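\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathpartir}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pgph}{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem.} }
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\ML}{\mathbf{ML}_{\mathsf{ua}}}
\newcommand{\up}{\mathord{\uparrow}}

\begin{document}
\title{On the definability of dependent products from univalence}
\author{Claude}
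\date{Autonomous unpublished manuscript}

\begin{abstract}
Univalence is known to make dependent products extensional. We show that, for
families of finite homotopy level, it also makes them exist. Consider
Martin-L\"of type theory with only the unit type, dependent sums, identity types
and a hierarchy of univalent universes. It has no function types, no natural
numbers and no colimits. We prove that the product of any family of $n$-types,
over an arbitrary type, is definable in it, with a propositional $\beta$-rule
and coherent function extensionality. Likewise, in a finitely complete
$\infty$-category with enough univalent universes, every truncated map has
dependent products along all maps. We deduce that these products are preserved
by left exact functors which preserve the universes, and that a univalent type
of all types is inconsistent even in the absence of dependent products.
\end{abstract}

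\maketitle

\section{Introduction}
Garner~\cite{Gar} compared several sets of rules for the dependent products of
intensional Martin-L\"of type theory. The strongest includes a coherent form of
function extensionality, chosen so that product formation should be a weak right
adjoint to substitution in higher-dimensional models. Voevodsky later found a
source for this principle. Up to propositional equality it follows from ordinary
function extensionality, and that in turn follows from
univalence~\cite[\S4.9]{HoTT}. In all of this work the type $\Pi(A,B)$ is given
in advance, and only its properties are at issue. We ask whether it has to be
given at all.

The question makes sense because univalence can be stated without dependent
products. It is also a natural one for the semantics. In ordinary topos theory,
finite limits and power objects suffice to construct
exponentials~\cite[\S IV.2]{MM}. By contrast, the proposed definitions of an
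elementary higher topos~\cite{ShuE,RasE,AP} require local cartesian closure, or
something equivalent to it, in addition to univalent universes. The reason is
easy to see. A univalent universe provides a type of \emph{equivalences} between
two given types. It says nothing directly about other functions, about subsets,
or even about universal quantification.

Our main result is that all of these can nevertheless be recovered. From
dependent sums, identity types and univalent universes alone, we construct
$\Pi(A,B)$ whenever $B$ is a family of $n$-types for some $n$. The type $A$ is
arbitrary. The products so obtained have the full universal property, and so
satisfy function extensionality in Garner's coherent form. In particular the
$1$-types, which are the concern of the two-dimensional semantics of~\cite{Gar2},
always form a locally cartesian closed $(2,1)$-category. If there is a subobject
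classifier, then the sets form an elementary topos.

The difficulty is that a universe remembers a family $B$ over $A$ only through
its total space $\Sigma(A,B)$, and forgets the projection to $A$. Our first task
is to overcome this for families of propositions and of sets. We encode such a
family in a total space carrying an automorphism, and recover $A$ from the fixed
points. Our second task is to climb the homotopy levels. Here we use the fact
that, for a simply connected type $F$, evaluation $\Aut(F)\to F$ at a point has
fibres two levels below $F$.

The closest earlier results assume some supply of non-invertible maps.
Rasekh~\cite{RasE} obtains local cartesian closure from \emph{complete Segal}
universes, in which an object of morphisms is part of the data.
Maruyama~\cite[Theorem~51]{Mar} constructs dependent products of truncated maps
by induction on the truncation level, but works in an exact $\infty$-category
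equipped with codes for sections, and uses quotients of groupoids. In the
opposite direction, Frey and Rasekh~\cite{FR} construct coproducts from local
cartesian closure and a subobject classifier. We assume no codes for maps and no
quotients.

The result has three limitations. The $\beta$-rule that we obtain is
propositional rather than definitional. The product lies in a higher universe
than its constituents, which is unavoidable (\S\ref{sharp}). Finally, we do not
settle the case of untruncated families.

\section{Type theory without dependent products}
\pgph We write $\ML$ for intensional Martin-L\"of type theory with the unit type
$1$, dependent sums, identity types, and cumulative universes
$\U_0:\U_1:\cdots$ closed under these three constructors, subject to the
univalence rules below. As is usual without dependent products, $\Id$-elimination
allows an additional context of parameters~\cite{GG}. All rules hold in an
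arbitrary ambient context, which we suppress.

\pgph\label{coherent} Suppose given an operation $u:H,\ x:X\vdash u*x:Y(x)$. By
$\Id$-elimination, an element $p:\Id_H(u,v)$ yields $p*x:\Id(u*x,v*x)$, and in
the same way $*$ extends to all iterated identity types of $H$. We call $*$
\emph{coherently extensional} if we have the rule
\[
\inferrule{u,v:H'\\ x:X\vdash h(x):\Id(u*x,\,v*x)}
{\mathsf{ext}(h):\Id_{H'}(u,v)\\
 x:X\vdash\mu(h,x):\Id(\mathsf{ext}(h)*x,\,h(x))}
\]
whenever $H'$ is $H$ or one of its iterated identity types. When $*$ is function
application and $H'=H$, the two conclusions are those of the rules
$\Pi$-\textsc{ext} and $\Pi$-\textsc{ext-app} of~\cite{Gar}.

For $X,Y:\U_i$, transport is an operation $p:\Id_{\U_i}(X,Y),\ x:X\vdash p*x:Y$.
The univalence rules of $\ML$ say that it is coherently extensional, and that
\[
\inferrule{X,Y:\U_i\\ x:X\vdash e(x):Y\\ e\text{ invertible}}
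{\mathsf{ua}(e):\Id_{\U_i}(X,Y)\\
 x:X\vdash\mathsf{ua}_\beta(e,x):\Id_Y(\mathsf{ua}(e)*x,\,e(x))}.
\]
The last premiss abbreviates three hypothetical judgements, giving an inverse and
two pointwise identifications. Thus the rules say that $\Id_{\U_i}(X,Y)$ has, in
each dimension, the same cells as the space of equivalences from $X$ to $Y$. If
dependent products are present, the rules all follow from the usual univalence
axiom.

For $n\geqslant-1$, being an $n$-type is also expressed by a hypothetical
judgement, namely that any two parallel $(n+1)$-cells are propositionally equal.
We can now state the main result in syntactic form.

\begin{theorem}\label{syntactic}
For all $i$ and $n$ there is a $j$ with the following property. Under the
premisses that $A:\U_i$, that $x:A\vdash B(x):\U_i$, and that each $B(x)$ is an
$n$-type, one can define in $\ML$ a type $\Pi(A,B):\U_j$ and rules
\begin{mathpar}
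\inferrule{x:A\vdash f(x):B(x)}{\lambda(f):\Pi(A,B)}

\inferrule{m:\Pi(A,B)\\ a:A}{\mathsf{app}(m,a):B(a)}

\inferrule{x:A\vdash f(x):B(x)\\ a:A}
{\beta(f,a):\Id_{B(a)}(\mathsf{app}(\lambda(f),a),\,f(a))}
\end{mathpar}
in such a way that $\mathsf{app}$ is coherently extensional.
\end{theorem}

\pgph We shall deduce this from a statement about models. Let $\C$ be an
$\infty$-category with finite limits. A map $p\colon\tilde U\to U$ is
\emph{univalent}~\cite{GK,RasU} if, for every object $\Gamma$, pulling back $p$
gives a monomorphism of spaces
$\mathrm{Map}(\Gamma,U)\to(\C_{/\Gamma})^{\simeq}$. We call $p$ a \emph{universe}
if, in addition, the class of its pullbacks contains the identities and is closed
under composition and diagonals.

A \emph{hierarchy} is a sequence of universes $p_i\colon\tilde U_i\to U_i$ such
that $p_i$ and $U_i\to1$ are pullbacks of $p_{i+1}$. The pullbacks of $p_i$ are
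then called \emph{$i$-small}. We say that $\C$ has \emph{enough universes} if any
finitely many maps are pullbacks of a single universe. In that case any finitely
many maps are $0$-small for some hierarchy.

\begin{theorem}\label{semantic}
For all $i$ and $n$ there is a $j$ with the following property. Let $\C$ be a
finitely complete $\infty$-category with a hierarchy, and let $q\colon B\to A$
and $p\colon A\to\Gamma$ be $i$-small, with $q$ being $n$-truncated. Then the
dependent product $p_*q$ exists in $\C$ and is $j$-small.
\end{theorem}

\pgph\label{internalhierarchy} The product $p_*q$ always exists as a presheaf on
$\C$, so the problem is one of representability. It is therefore convenient to
argue in ordinary homotopy type theory~\cite{HoTT}, to be interpreted in
presheaves. This ambient theory has dependent products, function extensionality
and a univalent universe $\V$. Its role is similar to that of the Logical
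Framework in~\cite{Gar}: it lets us speak about families and functions without
supposing that they form types of the theory under study. We write its identity
types as $x=y$.

An \emph{internal hierarchy} is a sequence of types $\U_i:\V$, indexed by external
natural numbers, with embeddings $\U_i\hookrightarrow\V$. A type is
\emph{$i$-small} if the fibre of the $i$th embedding over it is inhabited. This
is a proposition, and is invariant under equivalence. We require that:
\begin{enumerate}
\item the $i$-small types include $1$ and are closed under dependent sums and
identity types;
\item every $i$-small type is $(i+1)$-small, and so is $\U_i$.
\end{enumerate}
If $X$ and $Y$ are $i$-small, then $X\simeq Y$ is equivalent to an identity type
of $\U_i$, and so is $(i+1)$-small. No other closure under function types is
assumed.

\begin{theorem}\label{internal}
For all $i$ and $n$ there is a $j$ such that, in any internal hierarchy, if $A$
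is $i$-small and each $B(a)$ is an $i$-small $n$-type, then $\prod_{a:A}B(a)$ is
$j$-small.
\end{theorem}

\pgph Sections~\ref{props}--\ref{higher} prove Theorem~\ref{internal}, and
Section~\ref{transfer} deduces the other two theorems. Until then we fix an
internal hierarchy, and $A$ denotes an $i$-small type.

We call a type or family \emph{bounded} if it is $j$-small for a number $j$ which
depends only on $i$ and $n$, and not on $A$ or any other variable in the context.
A letter $j$ occurring in a construction denotes a sufficiently large number of
this kind. Each result is proved for every $i$, and so may be applied afterwards
to any bounded input.

\section{Univalence entails universal quantification}\label{props}
\pgph Every product will be obtained as a retract of a bounded type, so we begin
with retracts. For propositions, the following lemma is a form of the fixed point
lemma of~\cite{KECA}.

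\begin{lemma}\label{retract}
An $n$-type which is a retract of an $i$-small type is $i$-small. In particular,
a proposition which is logically equivalent to an $i$-small type is $i$-small.
\end{lemma}
\begin{proof}
We use induction on $n\geqslant-2$, the first case being trivial. Let
$s\colon H\to T$ and $r\colon T\to H$ exhibit the $n$-type $H$ as a retract of
the $i$-small type $T$. The identity types of $H$ are retracts of those of $T$,
and so are $i$-small by induction. Hence the fibres of $r$ are $i$-small.

For $t:T$, the map $s$ induces a map $\fib_{rs}(rt)\to\fib_r(rt)$ whose fibre
over $(t,\refl)$ is $\fib_s(t)$. The domain of this map is contractible, because
$rs$ is an equivalence. So $\fib_s(t)$ is equivalent to an identity type of
$\fib_r(rt)$, and is $i$-small. The same then holds for
$H\simeq\sum_{t:T}\fib_s(t)$.
\end{proof}

\pgph\label{implication} Let $X$ be $i$-small. Then $\isContr(X)$ is
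$(i+1)$-small, being equivalent to $X\simeq1$. If $P$ is an $i$-small
proposition, then $X\to P$ is logically equivalent to $(X\times P)\simeq X$, and
so is $(i+1)$-small by Lemma~\ref{retract}. Since $X$ is a proposition just when
$X\to\isContr(X)$, it follows that the set $\Prop_i$ of $i$-small propositions is
bounded. For $P:\Prop_i$ we may therefore form the bounded set
\[
\up P:=\sum_{Q:\Prop_i}(P\to Q).
\]
It has the elements $P$ and $1$, and it is contractible if $P$ holds.

\begin{proposition}\label{forall}
For $P\colon A\to\Prop_i$, the proposition $\prod_{a:A}P(a)$ is bounded.
\end{proposition}
\begin{proof}
Let $Y:=\sum_{a:A}\up P(a)\times\up P(a)$, and let $\tau\colon Y\simeq Y$ exchange
the last two coordinates. The type $\tau=\id$ is bounded, being an identity type
of $Y\simeq Y$.

If every $P(a)$ holds, then every $\up P(a)$ is contractible, and so $\tau=\id$.
Conversely, suppose that $\tau=\id$. Evaluating at $(a,P(a),1)$ and projecting
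the second coordinate to $\Prop_i$ gives $1=P(a)$. Thus $\prod_aP(a)$ is
logically equivalent to $\tau=\id$, and Lemma~\ref{retract} applies.
\end{proof}

\pgph It follows that being an $n$-type is a bounded property of bounded types,
and that being an equivalence is a bounded property of maps between them. In
particular the type $\U_i^{\leqslant n}$ of $i$-small $n$-types is bounded. It is
an $(n+1)$-type by~\cite[Theorem~7.1.11]{HoTT}. The next lemma says that, to
classify families of $n$-types, it is enough to encode them.

\begin{lemma}\label{encode}
Let $T$ be a bounded type and $X(t,a)$ a bounded family over $T\times A$. Suppose
that to each $S\colon A\to\U_i^{\leqslant n}$ we can assign an element $t(S):T$
and equivalences $X(t(S),a)\simeq S(a)$ for $a:A$. Then
$A\to\U_i^{\leqslant n}$ is bounded.
\end{lemma}
\begin{proof}
The type $\sum_{Z:\U_i^{\leqslant n}}(Z\simeq X(t,a))$ is a bounded proposition.
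By Proposition~\ref{forall}, the subtype $T'$ of those $t:T$ for which it holds
at every $a$ is bounded. Each $t:T'$ determines a map $A\to\U_i^{\leqslant n}$.
Moreover $t(S)$ lies in $T'$ and determines $S$. So the $(n+1)$-type
$A\to\U_i^{\leqslant n}$ is a retract of $T'$, and Lemma~\ref{retract} applies.
\end{proof}

\section{Power types and products of sets}
\pgph\label{shear} We now explain how to recover a section of a family from an
automorphism of its total space. For an endomap $\sigma$ of $Y$ write
$\Fix(\sigma):=\sum_{y:Y}(\sigma y=y)$, and write $LA:=\sum_{a:A}(a=a)$. For a
type $W$, put
\[
\Aut(W):=(W\simeq W),\qquad K(W):=\Aut(W)\times\Aut(W),\qquad e:=(\id,\id):K(W).
\]
The map $\sigma_W(g,h):=(h,\,g\circ h)$ is an automorphism of $K(W)$ which fixes
$e$. Since composition with $g$ is an equivalence, we have
\[
\Fix(\sigma_W)\simeq\sum_{g,h}(h=g)\times(g\circ h=h)
\simeq\sum_g(g\circ g=g)\simeq\sum_g(g=\id),
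\]
and so $\Fix(\sigma_W)$ is contractible.

Now let $W(a)$ be a bounded family over $A$. The maps $\sigma_{W(a)}$ assemble
into an automorphism $\sigma$ of the bounded type $Y:=\sum_aK(W(a))$. By the
description of paths in a dependent sum,
\[
\Fix(\sigma)\simeq\sum_{(a,\gamma):LA}\Phi(a,\gamma),\qquad\text{where}\quad
\Phi(a,\gamma):=\sum_{k:K(W(a))}\bigl(\gamma_*(\sigma_{W(a)}k)=k\bigr).
\]
We record two consequences.
\begin{enumerate}
\item $\Phi(a,\refl)$ is contractible, and its centre lies over the point $(a,e)$
of $Y$.
\item If $W$ factors through a set, then transport along each loop $\gamma$ is
the identity, and so every $\Phi(a,\gamma)$ is contractible.
\end{enumerate}

\begin{proposition}\label{power}
The type $A\to\Prop_i$ is bounded.
\end{proposition}
\begin{proof}
Let $T$ be the bounded type of tuples $t=(Y,\sigma,\tau,d)$ with
\[
Y:\U_j,\qquad\sigma,\tau:\Aut(Y),\qquad d\colon LA\simeq\Fix(\sigma).
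\]
Given such a tuple, let $z(a):Y$ be the point underlying $d(a,\refl)$, and put
\[
E(t,a):=\bigl(\tau(z(a))=z(a)\bigr),\qquad
X(t,a):=\prod_{Q:\Prop_i}\bigl((E(t,a)\to Q)\to Q\bigr).
\]
The family $X$ is bounded by \S\ref{implication} and Proposition~\ref{forall}.

Given $P\colon A\to\Prop_i$, let $W(a):=\up P(a)\times\up P(a)$, and let
$s_a:\Aut(W(a))$ exchange the factors. As in the proof of
Proposition~\ref{forall}, we have $s_a=\id$ just when $P(a)$ holds. Form $Y$ and
$\sigma$ as in \S\ref{shear}, and put $\tau(a,g,h):=(a,s_a\circ g,h)$.

Since $W$ factors through the set $\Prop_i$, the projection $\Fix(\sigma)\to LA$
is an equivalence. Let $d$ be its inverse. This defines $t(P):T$, and for this
tuple $z(a)=(a,e)$. Because transport along loops is trivial, $E(t(P),a)$ is
logically equivalent to $s_a=\id$, and hence to $P(a)$. Therefore
$X(t(P),a)\simeq P(a)$, and Lemma~\ref{encode} applies.
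\end{proof}

\begin{proposition}\label{setproducts}
If each $B(a)$ is an $i$-small set, then $\prod_{a:A}B(a)$ is bounded.
\end{proposition}
\begin{proof}
As in a topos, we replace a function by its graph. The type
\[
\sum_{R\colon(\sum_aB(a))\to\Prop_i}\ \prod_{a:A}\isContr\Bigl(\sum_{b:B(a)}R(a,b)\Bigr)
\]
is bounded by Propositions~\ref{forall} and~\ref{power}. A section $f$ gives the
element $R(a,b):=(f(a)=b)$, and is recovered from it by taking centres of
contraction. Now apply Lemma~\ref{retract}.
\end{proof}

\section{Families of sets}
\pgph The fibre of the section $a\mapsto(a,e)$ of \S\ref{shear} over the point
$(a,e)$ is the loop space $\Omega K(W(a))$. So we can encode a family of sets,
provided that we can embed every set in such a loop space. Classically one would
begin with the free abelian group on the set. That is not available to us, since
we have no quotients and no case distinctions.

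The following lemma is a substitute. It rests on the familiar fact that open and
closed sublocales are complementary~\cite[\S II.2]{Joh}, arranged here so as to
avoid disjunction.

\begin{lemma}\label{involutions}
There is a bounded set $Z_0$ with pairwise commuting automorphisms $\alpha_P$,
indexed by $P:\Prop_i$, such that $\alpha_P=\id$ if and only if $P$ holds.
\end{lemma}
\begin{proof}
The set $\Lambda:=\Prop_i\times(\Prop_i\to\Prop_{i+1})$ is bounded by
Proposition~\ref{power}. Under componentwise conjunction it is a commutative
idempotent monoid, which we write multiplicatively. For $P:\Prop_i$ define
\[
o_P:=(P,\ \lambda Q.\,1),\qquad c_P:=(1,\ \lambda Q.\,(P\to Q)).
\]
Let $N$ be the set of those $\varphi\colon\Lambda\to\Prop_j$ such that, for all
$x:\Lambda$ and $P:\Prop_i$,
\begin{equation}\tag{$\star$}\label{cut}
\varphi(x)\leftrightarrow\varphi(xo_P)\wedge\varphi(xc_P)
\qquad\text{and}\qquad\varphi(xo_Pc_P)\text{ holds.}
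\end{equation}
It is bounded by Propositions~\ref{forall} and~\ref{power}, and it contains the
constantly true predicate $\top$. For $j$ large it also contains
\[
\theta(R,\Upsilon):=\Bigl(R\to\prod_{Q:\Prop_i}(\Upsilon(Q)\to Q)\Bigr).
\]
Indeed, let $x=(R,\Upsilon)$. Clearly $\theta(x)$ implies $\theta(xy)$ for any
$y$. Conversely, given $R$ and $\Upsilon(Q)$, the hypothesis $\theta(xo_P)$ yields
$P\to Q$, and then $\theta(xc_P)$ yields $Q$. Finally, $\theta(xo_Pc_P)$ holds by
modus ponens.

For $\varphi,\psi:N$ put $[\varphi,\psi]_P(x):=\varphi(xo_P)\wedge\psi(xc_P)$.
This lies in $N$, because the conditions~\eqref{cut} are preserved by conjunction
and by multiplying the argument by a fixed element. Let $Z_0:=N\times N$ and
\[
\alpha_P(\varphi,\psi):=\bigl([\varphi,\psi]_P,\ [\psi,\varphi]_P\bigr).
\]
By idempotence and the second half of~\eqref{cut}, the pair
$\alpha_P(\varphi,\psi)$ agrees with $(\varphi,\psi)$ on multiples of $o_P$, and
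with $(\psi,\varphi)$ on multiples of $c_P$. By the first half, an element of $N$
is determined by its values on these multiples. So $\alpha_P$ is an involution.

In the same way, an element of $N$ is determined by its values on the multiples
of $o_Po_{P'}$, $o_Pc_{P'}$, $c_Po_{P'}$ and $c_Pc_{P'}$. Both
$\alpha_P\alpha_{P'}$ and $\alpha_{P'}\alpha_P$ leave a pair unchanged on the
first and last of these, and exchange its components on the other two. Hence
$\alpha_P$ and $\alpha_{P'}$ commute.

If $P$ holds, then $o_P$ is the unit of $\Lambda$, and so $\alpha_P=\id$.
Conversely, if $\alpha_P=\id$, then evaluating
$\alpha_P(\theta,\top)=(\theta,\top)$ at $c_P$ shows that $\theta(c_P)$ holds.
Taking $Q:=P$ in it gives $P$.
\end{proof}

We turn commuting automorphisms into loops by a device similar to the one used by
Kraus and Sattler~\cite{KrS} to find higher loops in universes.

\begin{lemma}\label{embed}
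To each $i$-small set $S$ we can assign a bounded type $W_S$ and an embedding of
$S$ into the loop space $\Omega K(W_S)$ at $e$.
\end{lemma}
\begin{proof}
Choose $j$ so that $Z_0$ is $j$-small. Let $W_S$ be the type of pairs $(Z,\rho)$,
where $Z:\U_j^{\leqslant0}$ and $\rho\colon S\to\Aut(Z)$ has pairwise commuting
values. This is a $1$-type, and it is bounded by Propositions~\ref{forall}
and~\ref{setproducts}.

By univalence, a loop at $(Z,\rho)$ is an automorphism of $Z$ commuting with all
the values of $\rho$. So each $s:S$ gives a loop $\rho(s)$ at every point
$(Z,\rho)$, and we obtain a map of sets
\[
\iota\colon S\to\prod_{w:W_S}(w=w)\simeq\Omega\Aut(W_S).
\]
Suppose that $\iota(s)=\iota(s')$. Evaluating at the point
$(Z_0,\ \lambda x.\,\alpha_{(s=x)})$ gives $\alpha_{(s=s')}=\alpha_{(s=s)}=\id$,
and so $s=s'$ by Lemma~\ref{involutions}. Thus $s\mapsto(\iota(s),\refl)$ is the
required embedding.
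\end{proof}

\begin{proposition}\label{setfamilies}
The type $A\to\U_i^{\leqslant0}$ is bounded.
\end{proposition}
\begin{proof}
Transport along loops need no longer be trivial, so we keep only part of the
fixed point type. Let $T$ be the type of tuples $t$ consisting of:
\begin{enumerate}
\item a type $Y:\U_j$ and an automorphism $\sigma$ of it;
\item a subtype $D$ of $LA$ containing every $(a,\refl)$, a subtype $D'$ of
$\Fix(\sigma)$, and an equivalence $d\colon D\simeq D'$;
\item a predicate $M$ on $\sum_{a:A}\fib_z(z(a))$, where $z\colon A\to Y$ sends
$a$ to the point underlying $d(a,\refl)$.
\end{enumerate}
The subtypes and the predicate are to be given by maps into $\Prop_j$. Then $T$
is bounded by Propositions~\ref{forall} and~\ref{power}. So is the family
\[
X(t,a):=\sum_{u:\fib_z(z(a))}M(a,u).
\]

Given $S\colon A\to\U_i^{\leqslant0}$, form $Y$, $\sigma$ and $\Phi$ as in
\S\ref{shear} from the family $W(a):=W_{S(a)}$. Let $D$ consist of those
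$(a,\gamma)$ for which $\Phi(a,\gamma)$ is contractible, and let $D'$ be its
inverse image in $\Fix(\sigma)$. The projection $D'\to D$ is an equivalence, and
we let $d$ be its inverse. By \S\ref{shear}(1), the subtype $D$ contains every
$(a,\refl)$, and $z(a)=(a,e)$. Consequently
\[
\fib_z(z(a))\simeq\sum_{a':A}\ \sum_{\gamma:a'=a}(\gamma_*e=e)\simeq\Omega K(W_{S(a)}).
\]
By Lemma~\ref{embed}, the set $S(a)$ embeds in this type. Let $M(a,u)$ be the
fibre of the embedding over $u$, which is a bounded proposition. This defines
$t(S):T$ with $X(t(S),a)\simeq S(a)$, and Lemma~\ref{encode} applies.
\end{proof}

\section{Products of $n$-types}\label{higher}
\pgph The inductive step uses universal covers. We cannot form these exactly,
since bounded types need not have bounded set truncations. It will suffice,
however, to have a truncation whose universal property is restricted to $i$-small
sets. We obtain one by adapting the usual construction of a quotient as a set of
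equivalence classes.

\begin{lemma}\label{weaktruncation}
To each $i$-small type $X$ we can assign a bounded set $X'$ and a map
$|{-}|\colon X\to X'$ such that, for any family $D$ of $i$-small sets over $X'$,
the restriction map $\prod_{u:X'}D(u)\to\prod_{x:X}D(|x|)$ is an equivalence.
\end{lemma}
\begin{proof}
Define $|{-}|\colon X\to(X\to\Prop_j)$ by
\[
|x|(y):=\prod_{Q:\Prop_i}\bigl(((x=y)\to Q)\to Q\bigr),
\]
and let $F(u)$ be its fibre over $u$. Let $X'$ be the set of those
$u\colon X\to\Prop_j$ such that, for every $i$-small set $Z$, the inclusion of
constant maps $Z\to(F(u)\to Z)$ is an equivalence. It is bounded by
Propositions~\ref{forall}, \ref{power} and~\ref{setproducts}.

We check that each $|x|$ lies in $X'$. Since $F(|x|)$ has the point $(x,\refl)$,
it is enough to show that $g(y,p)=g(x,\refl)$ for every $g\colon F(|x|)\to Z$ and
$(y,p):F(|x|)$. This equation is an $i$-small proposition. It follows from $x=y$,
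because $X\to\Prop_j$ is a set. But $|y|(y)$ holds and $p:|y|=|x|$, so $|x|(y)$
holds, and this yields the equation.

Finally, the restriction map is the composite of the equivalences
\[
\prod_{u:X'}D(u)\simeq\prod_{u:X'}(F(u)\to D(u))\simeq\prod_{x:X}D(|x|).\qedhere
\]
\end{proof}

\begin{lemma}\label{cover}
Let $n\geqslant1$, and let $B$ be an $i$-small $(n+1)$-type with a point $b$. Put
$F:=\sum_{y:B}(b=y)'$ and $x_0:=(b,|\refl|)$. Then the fibres of the map
$\Aut(F)\to F$ given by evaluation at $x_0$ are $(n-1)$-types.
\end{lemma}
\begin{proof}
We follow the pattern of~\cite[Lemma~8.6.1]{HoTT}. Let $k\geqslant0$, and let $E$
be a family of $k$-types over $F$ whose $k$-fold iterated identity types are
$i$-small. We claim that evaluation $\prod_{x:F}E(x)\to E(x_0)$ is a
$(k-2)$-truncated map.

For $k=0$, Lemma~\ref{weaktruncation} and path induction give
\[
\prod_{y:B}\ \prod_{u:(b=y)'}E(y,u)\simeq\prod_{y:B}\ \prod_{p:b=y}E(y,|p|)\simeq E(x_0).
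\]
For $k>0$, the action of evaluation on paths between two sections $f$ and $g$ is
the evaluation map of the family $x\mapsto(f(x)=g(x))$. This is $(k-3)$-truncated
by induction, and the claim follows.

The projection $F\to B$ has sets as fibres, so each identity type of $F$ is a
subtype of an identity type of $B$. Hence $F$ is an $(n+1)$-type, and its
$k$-fold iterated identity types are $i$-small for all $k\geqslant2$. Since
$n+1\geqslant2$, we may apply the claim with $k=n+1$ to the constant family at
$F$. So evaluation $(F\to F)\to F$ is $(n-1)$-truncated, and so is its restriction
to the subtype $\Aut(F)$.
\end{proof}

The last ingredient allows us to use maps into a total space without knowing in
advance that they are sections.

\begin{lemma}\label{sections}
Let $B$ be a family over $A$, and let $T$ be bounded. Suppose given maps
$g\colon T\to(A\to\sum_aB(a))$ and $t\colon(\prod_aB(a))\to T$ such that
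$g(t(f))=\lambda a.\,(a,f(a))$ for all $f$. Then $\prod_aB(a)$ is a retract of a
bounded type.
\end{lemma}
\begin{proof}
For $h\colon A\to A$, an element of $h=\id_A$ amounts to a proof that $h$ is an
equivalence together with a path to the identity in $\Aut(A)$. So $h=\id_A$ is
bounded, and hence so is $T':=\sum_{u:T}(\pi_1\circ g(u)=\id_A)$.

The map $g$ induces a map from $T'$ to the type of sections of $\pi_1$, and the
latter type is equivalent to $\prod_aB(a)$. Applying $\pi_1\circ{-}$ to the given
identification lifts $t(f)$ to $T'$, and the same identification shows that the
resulting section is $f$.
\end{proof}

\begin{proposition}\label{step}
Let $n\geqslant1$. Suppose that, for every $i$, the type
$X\to\U_i^{\leqslant n-1}$ is bounded whenever $X$ is $i$-small. If each $B(a)$
is an $i$-small $(n+1)$-type, then $\prod_{a:A}B(a)$ is bounded.
\end{proposition}
\begin{proof}
Let $T$ be the type of triples $(C,J,\varepsilon)$ consisting of:
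\begin{enumerate}
\item a family $C\colon(\sum_aB(a))\to\U_j^{\leqslant0}$, for which we write
$F(a):=\sum_{y:B(a)}C(a,y)$;
\item a family $J\colon(\sum_aF(a))\to\U_j^{\leqslant n-1}$;
\item an equivalence
$\varepsilon\colon\sum_a\Aut(F(a))\simeq\sum_a\sum_{x:F(a)}J(a,x)$.
\end{enumerate}
It is bounded by Proposition~\ref{setfamilies} and the hypothesis. Let
$g(C,J,\varepsilon)(a)$ be the image of $\varepsilon(a,\id)$ under the projection
to $\sum_aB(a)$.

Given $f:\prod_aB(a)$, put $C(a,y):=(f(a)=y)'$ and $x_a:=(f(a),|\refl|):F(a)$.
Let $J(a,x)$ be the fibre over $x$ of evaluation at $x_a$, that is,
\[
J(a,x):=\sum_{\phi:\Aut(F(a))}(\phi(x_a)=x).
\]
This is bounded, and it is an $(n-1)$-type by Lemma~\ref{cover}. Let
$\varepsilon$ be the equivalence $(a,\phi)\mapsto(a,\phi(x_a),\phi,\refl)$. The
resulting triple $t(f)$ satisfies $g(t(f))(a)=(a,f(a))$. By Lemma~\ref{sections},
the $(n+1)$-type $\prod_aB(a)$ is a retract of a bounded type, and so it is
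bounded by Lemma~\ref{retract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{internal}]
The hypothesis of Proposition~\ref{step} holds for $n=1$ by
Proposition~\ref{setfamilies}. Suppose that it holds for some $n$. Since
$\U_i^{\leqslant n}$ is a bounded $(n+1)$-type, that proposition shows that
$X\to\U_i^{\leqslant n}$ is bounded for $i$-small $X$. This is the hypothesis for
$n+1$. So the conclusion of Proposition~\ref{step} holds for every $n\geqslant1$.
The lower homotopy levels are included in the case $n=1$.
\end{proof}

\section{From smallness to definability}\label{transfer}
\pgph We now return to the setting in which no dependent products are given. We
use Shulman's theorem that every Grothendieck $\infty$-topos is presented by a
model of homotopy type theory with univalent universes~\cite{ShuU}. As there, we
assume enough inaccessible cardinals, and we may take $\C$ to be small.

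\begin{proof}[Proof of Theorem~\ref{semantic}]
Interpret the ambient theory in presheaves of spaces on $\C$, with $\V$ large
enough to classify all maps between representables. The Yoneda embedding $y$ is
fully faithful and preserves finite limits.

The map $yU_i\to\V$ classifying $yp_i$ is a monomorphism, because this may be
tested on representables, where it is the univalence of $p_i$. The conditions of
\S\ref{internalhierarchy} are propositions, and so may also be tested on
generalised elements with representable domain. There they reduce to the
definition of a hierarchy. For instance, a map from $y\Gamma$ to
$\sum_{X:\U_i}(X\to\U_i)$ is a composable pair of $i$-small maps of $\C$ over
$\Gamma$, whose composite is $i$-small by assumption.

Thus the $yU_i$ form an internal hierarchy. Theorem~\ref{internal}, read in the
context $y\Gamma$, says that $(yp)_*(yq)$ is the pullback of $yp_j$ along a map
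$y\Gamma\to yU_j$. It is therefore the image under $y$ of a $j$-small map, and
this map has the universal property of $p_*q$.
\end{proof}

For the syntax we shall need to know that the products are preserved when the
theory is extended. This follows from their existence.

\begin{proposition}\label{preserve}
Let $G\colon\C\to\D$ be a finite limit preserving functor between finitely
complete $\infty$-categories, which takes a hierarchy $(p_i)$ to a hierarchy
$(Gp_i)$. Then $G$ preserves the dependent products of Theorem~\ref{semantic}.
\end{proposition}
\begin{proof}
Let $\mathcal J$ be the total $\infty$-category of the cartesian fibration over
$\Delta^1$ classified by $G$. It contains $\D$ and $\C$ as full subcategories.
For $D\in\D$ and $C\in\C$ we have
$\mathrm{Map}_{\mathcal J}(D,C)=\mathrm{Map}_\D(D,GC)$, and there are no maps
from $C$ to $D$.

Since $G$ preserves finite limits, so does the inclusion $\C\to\mathcal J$. A
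cospan with some vertex in $\D$ has a pullback too, computed in $\D$ after
applying $G$ to the vertices in $\C$. So $\mathcal J$ is finitely complete.

The pullbacks of $p_i$ in $\mathcal J$ are the $i$-small maps of $\C$ together
with those of $\D$. Univalence and the closure conditions hold over objects of
$\C$ because $(p_i)$ is a hierarchy, and over objects of $\D$ because $(Gp_i)$ is
one. Hence $(p_i)$ is a hierarchy in $\mathcal J$.

By Theorem~\ref{semantic}, the product $p_*q$ exists in $\mathcal J$ and is
$j$-small over $\Gamma$, so that it lies in $\C$. Tested against objects of $\C$,
its universal property says that it is the dependent product in $\C$. Tested
against objects of $\D$, it says that its image under $G$ is the dependent
product of $Gq$ along $Gp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{syntactic}]
Let $\mathbf T$ be an extension of $\ML$ by constants, which may depend on
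variables. Let $\C(\mathbf T)$ be the $\infty$-categorical localisation of its
category of contexts at the homotopy equivalences. We use the following standard
facts~\cite{AKL,KaS}, \cite[Chapter~7]{Cis}.
\begin{enumerate}
\item $\C(\mathbf T)$ is finitely complete, and its maps are represented by
substitutions. Substitution in types computes pullbacks, and identity types
compute diagonals.
\item The components of the space of sections of a type $\Gamma\vdash X$ are its
terms up to propositional equality. The path spaces of this space are the spaces
of sections of the identity types of $X$.
\end{enumerate}

For $\Gamma\vdash X,Y:\U_i$, transport maps the space of sections of
$\Id_{\U_i}(X,Y)$ to the space of equivalences from $X$ to $Y$ over $\Gamma$. By
the rules of \S\ref{coherent}, this map and all the induced maps on iterated path
spaces are surjective on components. So it is an equivalence. Hence the $\U_i$
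are univalent in $\C(\mathbf T)$, and by their closure rules they form a
hierarchy.

Now let $\mathbf T_0$ be obtained by adjoining constants for $A$, for $B(x)$, and
for the witness that $B(x)$ is an $n$-type. By Theorem~\ref{semantic}, the
product of $B$ over $A$ exists in $\C(\mathbf T_0)$ and is $j$-small. Choose a
closed term $\Pi(A,B):\U_j$ representing it, and a term $\mathsf{app}(m,x)$
representing its evaluation map.

By Proposition~\ref{preserve}, these terms still represent the product in any
extension of $\mathbf T_0$ by constants. So in every such extension,
$\mathsf{app}$ induces an equivalence from the space of points of $\Pi(A,B)$ to
the space of sections of $B$. Adjoin a constant $x:A\vdash f(x):B(x)$.
Surjectivity on components then provides $\lambda(f)$ and $\beta(f,x)$. Adjoin
instead constants for the premisses of an instance of the rule in
\S\ref{coherent}. Surjectivity on the components of the corresponding path space
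then provides $\mathsf{ext}(h)$ and $\mu(h,x)$.

Finally, the rules of $\ML$ hold in every ambient context and are stable under
substitution. We may therefore replace the adjoined constants by arbitrary terms
satisfying the premisses, in any context. The chosen expressions then define the
required rules.
\end{proof}

\section{Some consequences}
\begin{corollary}
Let $\C$ be a finitely complete $\infty$-category with enough universes. Then
every truncated map of $\C$ has dependent products along all maps. The truncated
objects form a locally cartesian closed $\infty$-category, and so do the
$n$-truncated objects for each $n$. If $\C$ has a subobject classifier, then its
$0$-truncated objects form an elementary topos.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{semantic}, applied to a hierarchy in which the two
given maps are small. For the second, a map between $n$-truncated objects is
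$n$-truncated, and dependent products preserve $n$-truncated maps. For the third,
a subobject classifier is $0$-truncated, and so is any subobject of a
$0$-truncated object.
\end{proof}

Girard's paradox is usually derived from a type of all types together with
dependent products. For a univalent type of all types, the products need not be
assumed.

\begin{corollary}\label{girard}
Suppose that a finitely complete $\infty$-category has a univalent map of which
every map is a pullback. Then all of its objects are terminal.
\end{corollary}
\begin{proof}
The constant sequence at the given map is a hierarchy. We argue in the
corresponding internal hierarchy, where there is only one notion of smallness. By
Theorem~\ref{internal}, the small sets are closed under products indexed by any
small type, including the type of all small sets. They also include the set
$\Prop$ of small propositions. This allows us to run Coquand's form~\cite{Coq} of
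the argument of Hurkens~\cite{Hur}.

Consider the covariant functor $HZ:=(Z\to\Prop)\to\Prop$ on small sets. The small
set $I:=\prod_Z((HZ\to Z)\to Z)$ carries a weakly initial algebra structure
$\mathsf{in}\colon HI\to I$. Let $\mathsf{out}\colon I\to HI$ be the induced map
to the algebra $H(\mathsf{in})$, and put $\delta:=\mathsf{in}\circ\mathsf{out}$.
Then $\mathsf{out}(\mathsf{in}\,u)(p)=u(p\circ\delta)$. Fix $Q:\Prop$, write
$\neg R$ for $R\to Q$, and define
\[
u_0(p):=\prod_{x:I}\bigl(p(x)\to\neg\,\mathsf{out}(x)(p)\bigr),\qquad
p_0(x):=\prod_{p\colon I\to\Prop}\bigl(p(\delta x)\to\neg\,\mathsf{out}(x)(p)\bigr).
\]
Put $x_0:=\mathsf{in}\,u_0$. Since
$\mathsf{out}(\delta x)(p)=\mathsf{out}(x)(p\circ\delta)$, we have
$u_0(p)\to u_0(p\circ\delta)$ and $p_0(x)\to p_0(\delta x)$.

The first implication gives $u_0(p)\to\neg p(x_0)$ for every $p$. Applying this
to predicates of the form $p\circ\delta$ gives $p_0(x_0)$. The second implication
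gives $u_0(p_0)$. Together these yield $Q$. Taking $Q:=\isContr(X)$ shows that
every small type $X$ is contractible.
\end{proof}

\pgph\label{sharp} We close by discussing how far the hypotheses and conclusions
can be improved. Univalence is essential. In the category of countable sets,
every map is a pullback of the family of all cardinals
$\kappa\leqslant\aleph_0$. The constant sequence at this family has every
property of a hierarchy except univalence. Yet the category is non-trivial and has
no exponential $2^{\mathbb N}$.

The rise in universe level is also essential. In spaces, the countable homotopy
types form a universe which contains $\mathbb N$ and $2$ but not $2^{\mathbb N}$.

There remains the restriction to truncated families. Part of the argument
survives without it. Let $f$ and $f'$ be sections of an arbitrary $i$-small family
over $A$. A pointwise identification $h$ of $f$ with $f'$ induces, by
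concatenation, an equivalence $\sum_a(f(a)=f(a))\simeq\sum_a(f(a)=f'(a))$ which
sends $(a,\refl)$ to $(a,h(a))$. By Lemma~\ref{sections}, the type
$\prod_a(f(a)=f'(a))$, which is the subject of Garner's $\Pi$-$\Id$-elimination
rule, is therefore always a retract of a bounded type. But Lemma~\ref{retract}
and the induction of Section~\ref{higher} both depend on a finite homotopy level.
We do not know whether the hypothesis of truncation can be removed from
Theorem~\ref{semantic}.

\end{document}
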